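\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent\emph{Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{When is a symmetric framework determined by its bar lengths?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Gortler, Healy and Thurston, either all generic
realisations of a graph are determined by their bar lengths or none
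is. Cruickshank, Kir\'aly, Schulze and Tanigawa have asked whether the
same holds among realisations with a prescribed symmetry, when there
are at least $d+1$ orbits of joints in $d$ dimensions. This paper
shows that it does. The scalar count of affine dependencies is
replaced by a count for each symmetry species, which gives a weaker
sufficient hypothesis and allows joints to lie on symmetry elements.
The result covers all point groups and all crystallographic groups, in
every dimension. It comes with an exact test, in which species are
eliminated in turn by self-stresses. The direct analogue of the
classical test, with a single round, turns out to be false.
\end{abstract}

\section{Introduction}

A pin-jointed framework is \emph{globally rigid} if its bar lengths
fix its shape up to congruence. Our subject is the form that this
property takes when the framework has a prescribed symmetry and is
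compared only with frameworks of the same symmetry. We wish to know
whether it depends on the particular positions of the joints or, for
generic positions, only on the pattern of bars and the action of the
group.

The question arises whenever a structure must be recovered from
distance measurements and its symmetry is known beforehand, as for a
crystal or a molecular assembly built from identical units. If
uniqueness is a generic property, then one can decide which distances
to measure without knowing where the joints are.

Without symmetry, the theory is well developed. Hendrickson (1992) gave
necessary conditions for generic global rigidity, and Connelly (2005)
gave a sufficient condition in terms of a state of self-stress. Jackson
and Jord\'an (2005) completed the combinatorial characterisation in 2D.
Gortler, Healy and Thurston (2010) proved that Connelly's condition is
necessary, and hence that global rigidity is a generic property in all
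dimensions. This conclusion is not automatic: it can fail when the
metric is indefinite (Gortler and Thurston, 2014).

With symmetry, less is known. Stress matrices of symmetric tensegrities
were split into blocks by Connelly and Terrell (1995) and Connelly and
Back (1998). Kaszanitzky, Schulze and Tanigawa (2021) characterised the
generic periodic frameworks in 2D that are globally rigid for a fixed
lattice. Most recently, Cruickshank, Kir\'aly, Schulze and Tanigawa
(2026) have studied unique realisation under symmetry constraints. They
leave open whether this `forced-symmetric' global rigidity is a generic
property of bar-joint frameworks with at least $d+1$ orbits of joints
(see their Conjecture~1 and closing discussion).

Our approach is borrowed from the treatment of isostatic frameworks by
Connelly, Fowler, Guest, Schulze and Whiteley (2009), which builds on
Fowler and Guest (2000). There, Maxwell's count is replaced by an
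identity of representations, whose traces are read off from the
components unshifted by each operation. A framework can satisfy the
scalar count and still fail one part of the refined count. We apply the
same refinement to the count that governs global rigidity, namely the
number of affine dependencies among the joints.

It turns out that global rigidity is a generic property whenever every
symmetry species present in the ambient space is also present among the
affine dependencies. This holds with $d+1$ free orbits, which answers
the question above, and for most point groups it holds with fewer. We
also obtain a necessary and sufficient condition. If the self-stresses
determine the coordinates of one species up to a linear map, then the
bar lengths determine them up to an isometry. That species can be
discarded and the test repeated in a space of lower dimension. The
framework is globally rigid exactly when it is rigid to first order and
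every species is eventually discarded.

Three of our steps adapt earlier arguments: Lemma~\ref{lem:fibre} is
modelled on Connelly (2005), and Lemmas~\ref{lem:flat}
and~\ref{lem:degree} on Gortler et al.\ (2010). These suffice when only
one species is present. With several species the degree argument of
Gortler et al.\ can break down, and the new ingredient that repairs it
is the elimination step, Lemma~\ref{lem:tight}.

Section~\ref{sec:back} recalls the scalar rule, sets up its refinement,
and gives two examples that limit what can be true.
Section~\ref{sec:calc} analyses frameworks with and without a species
that can be discarded. Section~\ref{sec:main} assembles the theorems
and specialises them to point groups and to periodic frameworks.

\section{Background} \label{sec:back}

\subsection{Scalar rank rule}

Consider a framework with $j$ joints that affinely span $\R^d$. A state
of self-stress $\omega$ defines a symmetric $j\times j$ \emph{stress
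matrix}, whose quadratic form is $\sum\omega_{ii'}(u_i-u_{i'})^2$,
summed over the bars. The nullspace contains the constant function and
the $d$ coordinate functions. The rank is therefore at most
\begin{equation}
   a=j-d-1, \label{eq:scalar}
\end{equation}
the number of independent affine dependencies among the joints.

Suppose that $a>0$ and that the joints are generic. The theorem of
Connelly (2005) and Gortler et al.\ (2010) says that the framework is
globally rigid if and only if the nullspace common to all its stress
matrices consists of the affine functions alone. We shall not use this
theorem, but it is the model for what follows.

\subsection{Symmetric configurations} \label{sec:config}

Let a finitely generated group $\cG$ act on $\R^d$ by isometries
$y\mapsto A_gy+t_g$. The action need not be faithful. Let $\cG$ also act
on a set $J$ of joints, with finitely many orbits, and preserve a set of
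bars, which fall into $b$ orbits. A \emph{configuration} is a map
$p:J\to\R^d$ with
\begin{equation*}
   p(gi)=A_g\,p(i)+t_g \qquad (g\in\cG,\ i\in J).
\end{equation*}
We assume that one exists. The configurations then form an affine space
of finite dimension. Two of them are \emph{equivalent} if they have the
same bar lengths, and \emph{congruent} if one is the image of the other
under an isometry. From now on, $p$ is called \emph{globally rigid} if
every configuration equivalent to $p$ is congruent to $p$. Thus only
symmetric competitors are considered.

Let $\F$ consist of the real numbers that are algebraic over the field
generated by the entries of the $A_g$ and $t_g$. It is a real closed
field, so all the choices of origin and basis made below can be made
over $\F$. A configuration is \emph{generic} if its free coordinates are
algebraically independent over $\F$.

We first separate off the translations. (For a point group, take the
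origin at a fixed point, put $E'=0$, and skip this paragraph.) Let $R$
be the algebra of matrices that commute with every $A_g$; it is closed
under transposition. Let $I$ be the set of $C\in R$ for which there is a
vector $c$ with $Ct_g=c-A_gc$ for all $g$. This is a left ideal. Let
$E'$ be the common nullspace of its members, and $E''$ the orthogonal
complement of $E'$. If $C_1,C_2,\dots$ is a basis of $I$, the orthogonal
projection onto $E''$ is a polynomial without constant term in
$\sum C_i^{\rm T}C_i$, and so lies in $I$. It follows that
\begin{equation}
   I=\{C\in R:\ C\hbox{ vanishes on }E'\}. \label{eq:ideal}
\end{equation}
It also follows that, after a shift of origin, every $t_g$ lies in $E'$.

Now decompose the representation $g\mapsto A_g$ into \emph{species},
that is, into inequivalent real irreducible representations $W_k$:
\begin{equation*}
   \R^d=\bigoplus_k E_k,\qquad E_k=W_k^{\,l_k}\oplus W_k^{\,m_k}.
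\end{equation*}
Here the sums are orthogonal, the first summand of $E_k$ lies in $E'$
and the second in $E''$, and $k$ runs over the species with $E_k\ne0$.
The index $k=0$ is reserved for the totally symmetric species. The
linear maps of $W_k$ that commute with $\cG$ form a division algebra
$D_k=\R$, $\mathbb{C}$ or $\mathbb{H}$, of real dimension $\delta_k$, in
which the adjoint is conjugation.

Translations along $E_0$ take configurations to configurations. We
remove them by fixing a joint $o$ and requiring the $E_0$ component of
$p(o)$ to vanish. Let $\cP$ be the space of configurations normalised in
this way. Let $U_k$ be the space of maps $u:J\to W_k$ with
$u(gi)=A_gu(i)$, subject to $u(o)=0$ when $k=0$. It is a left vector
space over $D_k$, and we write $n_k$ for its dimension. The differences
of points of $\cP$ form the space
\begin{equation}
   \cV=\bigoplus_k\bigl(U_k^{\,l_k}\oplus U_k^{\,m_k}\bigr).
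   \label{eq:V}
\end{equation}
We write the $E_k$ component of $p$ as $p_k=(z_k,x_k)$. Here $x_k$ is a
column of $m_k$ elements of $U_k$, and $z_k$ lies in an affine space
modelled on $U_k^{\,l_k}$. We call $p$ \emph{full} if, for each $k$, the
entries of $x_k$ are independent over $D_k$.

Let $O(m,D)$ denote the group of $m\times m$ matrices over $D$ with
$C^*C=1$. The compact group $Z=\prod_k O(m_k,D_k)$ acts on $\cP$ by
$x_k\mapsto C_kx_k$. It acts by congruences, and its action on full
configurations is free.

\begin{lemma} \label{lem:cong}
If $p\in\cP$ is full, the members of $\cP$ congruent to $p$ form the
orbit $Zp$.
\end{lemma}

\begin{proof}
Let $C\in R$ be the projection onto the vectors orthogonal to all
differences $p(i)-p(i')$. Then $Cp$ is a constant $c$, so
$Ct_g=c-A_gc$. By (\ref{eq:ideal}), $C$ vanishes on $E'$. Hence
$A_gc=c$, and the normalisation gives $c=0$. As $p$ is full, $C=0$. Thus
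the joints affinely span $\R^d$.

If an isometry $y\mapsto Cy+c$ takes $p$ to a member of $\cP$, it
commutes with $\cG$ on the joints, and therefore everywhere. So $C\in R$
and $(C-1)t_g=A_gc-c$. By (\ref{eq:ideal}), $C$ is the identity on $E'$,
and $c=0$ as before. Hence $C\in Z$.
\end{proof}

\subsection{Symmetry-extended rank rule} \label{sec:rule}

Choose one bar $e=\{i,i'\}$ from each orbit. For two maps $u,v$ from $J$
to a Euclidean space, define $\beta(u,v)\in\R^b$ by
\begin{equation*}
   \beta_e(u,v)=\langle u(i)-u(i'),\ v(i)-v(i')\rangle .
\end{equation*}
The form $\beta$ is a sum of contributions from the separate copies of
the $W_k$. For columns $x,y$ over $U_k$ and a matrix $M$ over $D_k$, it
satisfies
\begin{equation}
   \beta(Mx,y)=\beta(x,M^*y). \label{eq:adj}
\end{equation}
The squared bar lengths are $f(p)=\beta(p,p)$, and
$df_p(v)=2\beta(p,v)$. A full configuration $p$ is \emph{first-order
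rigid} if the nullspace of $df_p$ is the tangent space of $Zp$.

The symmetric states of self-stress of $p$ form the space
\begin{equation*}
   S(p)=\{\omega\in\R^b:\ \omega\cdot\beta(p,v)=0
   \hbox{ for all }v\in\cV\}.
\end{equation*}
Their common nullspace in species $k$ is
\begin{equation*}
   K_k(p)=\{u\in U_k:\ \omega\cdot\beta(u,u')=0
   \hbox{ for all }u'\in U_k,\ \omega\in S(p)\}.
\end{equation*}
By (\ref{eq:adj}) this is a subspace over $D_k$, and we call its
dimension $\kappa_k$. It contains the entries of $x_k$, so for full $p$
\begin{equation}
   m_k\le\kappa_k\le n_k . \label{eq:rank}
\end{equation}
We say that species $k$ is \emph{tight} if $\kappa_k=m_k$. The common
nullspace of the forms $\omega\cdot\beta$ on the whole of $\cV$ is
\begin{equation*}
   \cK(p)=\bigoplus_k K_k(p)^{\,l_k+m_k}.
\end{equation*}

The rank of $df_p$ and the numbers $\kappa_k$ are found by linear
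algebra over the field generated by $\F$ and the coordinates of $p$.
They therefore take the same values at all generic configurations. They
are also constant near any generic configuration, where $S(p)$ and
$K_k(p)$ vary smoothly with $p$.

The refinement of the scalar condition $a>0$ is
\begin{equation}
   n_k>m_k\quad\hbox{for every species with } m_k>0 . \label{eq:H}
\end{equation}
When (\ref{eq:H}) holds, every generic configuration is full.

For a point group, (\ref{eq:H}) can be checked with a character table.
Following Fowler and Guest (2000), write $\Gamma(j)$ for the permutation
representation on the joints, $\Gamma_{xyz}$ for the representation on
$\R^d$, and $\Gamma_0$ for the totally symmetric representation. Then
(\ref{eq:scalar}) is the trace, under the identity, of
\begin{equation}
   \Gamma(a)=\Gamma(j)-\Gamma_{xyz}-\Gamma_0 . \label{eq:sym}
\end{equation}
The multiplicity of $W_k$ in $\Gamma(a)$ is $n_k-m_k$. So (\ref{eq:H})
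says that every species in $\Gamma_{xyz}$ occurs in $\Gamma(a)$ with
positive multiplicity. The traces depend only on the numbers of
unshifted joints, as Table~\ref{tab:char} shows for 3D.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|ccccc}
 & $E$ & $C_n(\phi)$ & $\sigma$ & $i$ & $S_n(\phi)$\\ \hline
$\Gamma(j)$ & $j$ & $j_n$ & $j_\sigma$ & $j_c$ & $j_c$\\
$\Gamma_{xyz}$ & $3$ & $2\cos\phi+1$ & $1$ & $-3$ & $2\cos\phi-1$\\
$\Gamma_0$ & $1$ & $1$ & $1$ & $1$ & $1$\\ \hline
$\Gamma(a)$ & $j-4$ & $j_n-2\cos\phi-2$ & $j_\sigma-2$ & $j_c+2$ &
 $j_c-2\cos\phi$
\end{tabular}
\caption{Traces in equation (\ref{eq:sym}) for 3D. The counts $j_n$,
$j_\sigma$ and $j_c$ are the numbers of joints unshifted by a rotation,
a reflection, and an inversion or improper rotation, respectively.}
\label{tab:char}
\end{center}
\end{table}

\subsection{Two examples} \label{sec:ex}

Both examples have a single mirror. We write points as $(x,y)$, where
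$x$ is the signed distance from the mirror. The joints are $1,\dots,N$
and their images $1',\dots,N'$, and every bar listed is accompanied by
its image.

The first example shows why a proviso is needed, and that the scalar
condition $a>0$ is not enough. Let $d\ge2$ and $N=d$. Take the bars
$ii'$ for all $i$, the bars $ih$ for all $i<h$, and the bars $ih'$ for
$i<h<d$. Suppose that no $x_i$ is zero. In an equivalent configuration
we may assume, after a reflection, that $x_1,\dots,x_{d-1}$ are
unchanged, and that $x_d$ is either unchanged or negated. In the first
case all the distances $|y_i-y_h|$ are unchanged, and the configuration
is congruent to the original. In the second case the distances among
$y_1,\dots,y_{d-1}$ are unchanged, while $|y_i-y_d|^2$ must be replaced
by
\begin{equation*}
   |y_i-y_d|^2-4x_ix_d .
\end{equation*}
This is impossible if $4x_1x_d>|y_1-y_d|^2$. It is possible if the $y_i$
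span a simplex in $\R^{d-1}$ and the $x_i$ are small, and it then
changes the distance from $1$ to $d'$. So some generic configurations
are globally rigid and others are not. Here $\Gamma(a)$ has traces
$d-1$ and $-(d-1)$, so it lacks the totally symmetric species, and
(\ref{eq:H}) fails.

The second example shows that a globally rigid framework need not be
tight in every species. Let $d=2$ and $N\ge3$, so that (\ref{eq:H})
holds. Join all pairs in the set $H=\{1',1,2,\dots,N\}$. A generic
configuration is globally rigid, because the bars fix the shape of $H$
and the mirror is the perpendicular bisector of $11'$.

The bars in $H$ represent the orbits. Every velocity field on $H$ is the
sum of a symmetric one and a rigid-body motion, so every
$\omega\in S(p)$ is an ordinary self-stress of $H$. Its stress matrix
annihilates the independent functions $x$ and $y-y_1$. Each of these
takes opposite values at $1$ and $1'$, and so extends to an
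antisymmetric function on $J$. The antisymmetric species therefore has
$\kappa_k\ge2$, whereas $m_k=1$.

\section{Derivation of conditions for global rigidity} \label{sec:calc}

Throughout this section we assume that (\ref{eq:H}) holds, and that
$p\in\cP$ is generic and first-order rigid.

We use the following facts (Bochnak, Coste and Roy, 1998). A polynomial
image of a semi-algebraic set is semi-algebraic, over the same real
closed field. Its dimension is at most $r$ if the set is a finite union
of semi-algebraic manifolds on each of which the map has rank at most
$r$. A semi-algebraic set has the same dimension as its Zariski closure.
An irreducible real variety of dimension $r$ is an $r$-dimensional
manifold away from its singular locus, which has smaller dimension.

\subsection{Equivalent configurations}

We begin by counting the freedoms lost when a configuration ceases to be
full.

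\begin{lemma} \label{lem:count}
For each $k$, let $X_k$ be a subspace of $U_k$ over $D_k$, of dimension
$c_k$, that contains the entries of $x_k$. Put
\begin{equation*}
   \cA=p+\bigoplus_kX_k^{\,l_k+m_k},\qquad \nu=\dim\cA-\dim Z .
\end{equation*}
The image under $f$ of the members of $\cA$ that are not full has
dimension at most $\nu-1$. If $c_k>m_k$ whenever $m_k>0$, it has
dimension at most $\nu-2$.
\end{lemma}

\begin{proof}
The group $O(\rho,D_k)$ has dimension $\delta_k\rho(\rho+1)/2-\rho$. Put
\begin{equation*}
   \varphi_k(\rho)=\delta_kc_k\rho-\dim O(\rho,D_k).
\end{equation*}
Then $\nu=\sum_k\bigl(\delta_kc_kl_k+\varphi_k(m_k)\bigr)$, and
\begin{equation}
   \varphi_k(\rho)-\varphi_k(\rho-1)=\delta_k(c_k-\rho)+1 .
   \label{eq:step}
\end{equation}

Consider the members of $\cA$ in which the $k$th column has rank
$\rho_k$ for each $k$. Each can be moved by $Z$, without changing $f$,
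until the first $\rho_k$ entries of that column are independent and the
others are zero. On the manifold of such configurations,
$\prod_kO(\rho_k,D_k)$ acts freely and preserves $f$. The image
therefore has dimension at most
$\sum_k\bigl(\delta_kc_kl_k+\varphi_k(\rho_k)\bigr)$. If some
$\rho_k<m_k$, both bounds follow from (\ref{eq:step}).
\end{proof}

\begin{lemma} \label{lem:fibre}
Let $q\in\cP$ be equivalent to $p$. Then $q$ is full and first-order
rigid. Moreover, there is a smooth map $\tilde p\mapsto\tilde q$,
defined near $p$ and taking $p$ to $q$, such that
\begin{equation*}
   f(\tilde q)=f(\tilde p)\qquad\hbox{and}\qquad
   \tilde q-\tilde p\in\cK(\tilde p).
\end{equation*}
\end{lemma}

\begin{proof}
The rank of $df_p$ is $r=\dim\cP-\dim Z$. As $p$ is generic, this is the
largest rank attained on $\cP$. The Zariski closure $\cM$ of $f(\cP)$ is
therefore an irreducible variety of dimension $r$, defined over $\F$.

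The point $f(p)$ lies in no semi-algebraic set defined over $\F$ of
dimension less than $r$. Indeed, the preimage of such a set would
contain the generic point $p$, and hence a neighbourhood of $p$, whose
image has dimension $r$. We apply this to three sets: the singular locus
of $\cM$, the image of the points where $df$ has rank less than $r$, and
the image of the points that are not full (Lemma~\ref{lem:count}, with
$X_k=U_k$).

It follows that $q$ is full and that $df_q$ has rank $r$, so $q$ is
first-order rigid. It also follows that $\cM$ is a manifold near $f(p)$,
onto which $f$ is a submersion at both $p$ and $q$. Composing $f$ with a
local section through $q$ gives the map $\tilde p\mapsto\tilde q$. The
derivatives of $f$ at $\tilde p$ and $\tilde q$ have the same image, the
tangent space of $\cM$, so $S(\tilde p)=S(\tilde q)$. Subtracting the
two equilibrium conditions gives
$\omega\cdot\beta(\tilde q-\tilde p,v)=0$ for all
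$\omega\in S(\tilde p)$ and $v\in\cV$.
\end{proof}

\subsection{Frameworks with a tight species}

By Lemma~\ref{lem:fibre}, the coordinates of a tight species can change
only by a linear map on passing to an equivalent configuration. In the
first example of Section~\ref{sec:ex} they do change, and the other
species makes up the difference in the bar lengths. Condition
(\ref{eq:H}) rules this out.

\begin{lemma} \label{lem:tight}
Suppose that species $k$ is tight, and let $q\in\cP$ be equivalent to
$p$. Then $q_k=(z_k,Mx_k)$ for some $M\in O(m_k,D_k)$.
\end{lemma}

\begin{proof}
If $m_k=0$, then $K_k(p)=0$, and $q_k=p_k$ by Lemma~\ref{lem:fibre}.
Suppose that $m_k>0$, and drop the suffix from $z_k$ and $x_k$. For
$\tilde p$ near $p$, the entries of $\tilde x$ are a basis of
$K_k(\tilde p)$. So Lemma~\ref{lem:fibre} gives
\begin{equation}
   \tilde q_k=(\tilde z+Q\tilde x,\ M\tilde x), \label{eq:affine}
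\end{equation}
where $Q$ and $M$ are matrices over $D_k$ that depend smoothly on
$\tilde p$. Since $q$ is full, $M$ is invertible at $p$.

Move $\tilde p$ away from $p$ so that $\tilde x$ has velocity
$y\in U_k^{\,m_k}$ and all other components stay fixed. Let $\dot q$ be
the resulting velocity of $\tilde q$. By (\ref{eq:affine}),
\begin{equation*}
   \dot q_k=(Qy+\dot Qx,\ My+\dot Mx).
\end{equation*}
Let $w\in\cV$ have $w_k=\bigl(0,(M^*)^{-1}y\bigr)$ and no other
component. Differentiating $f(\tilde q)=f(\tilde p)$ and using
(\ref{eq:adj}), we find
\begin{equation*}
   \beta(q,\dot q)=\beta(x,y)
   =\beta\bigl(Mx,(M^*)^{-1}y\bigr)=\beta(q,w).
\end{equation*}
Thus $\dot q-w$ lies in the nullspace of $df_q$. As $q$ is first-order
rigid, $\dot q-w$ is tangent to $Zq$, and its $k$th component has the
form $(0,CMx)$ for some matrix $C$. Consequently, all entries of
\begin{equation}
   Qy\qquad\hbox{and}\qquad\bigl(M-(M^*)^{-1}\bigr)y \label{eq:cols}
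\end{equation}
lie in the span of the entries of $x$.

Since $n_k>m_k$, there is a $u\in U_k$ outside this span. Take $y$ to
have $u$ in one position and zero elsewhere. Then (\ref{eq:cols}) shows
that the corresponding columns of $Q$ and $M-(M^*)^{-1}$ vanish. The
position is arbitrary, so $Q=0$ and $M^*M=1$.
\end{proof}

\subsection{Frameworks with no tight species}

Write $\cK=\cK(p)$, and consider the two affine spaces
\begin{equation*}
   \cA=p+\cK\subset\cP,\qquad \cL=f(p)+df_p(\cK)\subset\R^b .
\end{equation*}
We first show that $f$ maps one into the other. Gortler et al.\ (2010)
obtain the corresponding fact from the linearity of the fibres of a
Gauss map; here is a direct argument.

\begin{lemma} \label{lem:flat}
$f(\cA)\subset\cL$.
\end{lemma}

\begin{proof}
For $u\in\cK$ we have $f(p+u)=f(p)+df_p(u)+\beta(u,u)$. So it suffices
to show that $\eta\cdot\beta(u,u)=0$ for every $\eta\in\R^b$ orthogonal
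to $df_p(\cK)$.

Choose a basis $\omega_1,\dots,\omega_s$ of $S(\tilde p)$ that varies
smoothly near $p$. The functional $v\mapsto\eta\cdot\beta(p,v)$ vanishes
on $\cK$, which is the common nullspace of the symmetric forms
$\omega_i\cdot\beta$. Hence there are $v_i\in\cV$ with
\begin{equation*}
   \eta\cdot\beta(p,v)=\sum_i\omega_i\cdot\beta(v_i,v)
   \qquad(v\in\cV).
\end{equation*}
Let $\dot\omega_i$ be the derivative of $\omega_i$ at $p$ in the
direction $v_i$. Differentiating the identity
$\omega_i\cdot\beta(\tilde p,v)=0$ gives
\begin{equation*}
   \dot\omega_i\cdot\beta(p,v)+\omega_i\cdot\beta(v_i,v)=0 .
\end{equation*}
Therefore $\eta+\sum_i\dot\omega_i$ lies in $S(p)$, and so it is
orthogonal to $\beta(u,u)$.

Now extend $u$ smoothly to $\tilde u\in\cK(\tilde p)$, and differentiate
the identity $\omega_i\cdot\beta(\tilde u,\tilde u)=0$ in the direction
$v_i$. The term $2\omega_i\cdot\beta(u,\dot u)$ vanishes because
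$u\in\cK$, leaving $\dot\omega_i\cdot\beta(u,u)=0$. Hence
$\eta\cdot\beta(u,u)=0$.
\end{proof}

We shall use the degree modulo two. For a smooth proper map between
manifolds of equal dimension, with connected target, the number of
preimages of a regular value has the same parity for all regular values.

\begin{lemma} \label{lem:degree}
If $d\ge1$ and no species is tight, then $p$ is not globally rigid.
\end{lemma}

\begin{proof}
We first check that $f$ is proper on $\cP$. It is enough that no
non-zero $u\in U_k$ has $\beta(u,u)=0$, for then $\sum_e\beta_e$ is
positive definite on $\cV$. If there were such a $u$, we could choose it
over $\F$. Placing it in one summand of (\ref{eq:V}) gives a vector in
the nullspace of $df_p$. By first-order rigidity, $u$ lies in the span
of the entries of $x_k$. This is impossible if $m_k=0$. It is also
impossible if $0<m_k<n_k$, since $x_k$ is generic.

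The space $\cA$ is invariant under $Z$, and $\cK$ contains the tangent
space of $Zp$. First-order rigidity therefore gives
\begin{equation*}
   \dim\cL=\dim\cA-\dim Z=\nu .
\end{equation*}
We apply Lemma~\ref{lem:count} with $X_k=K_k(p)$, for which
$c_k=\kappa_k>m_k$. The formula for $\nu$ in its proof, together with
(\ref{eq:step}), shows that $\nu\ge1$. The lemma shows that the image
$Y$ of the members of $\cA$ that are not full has dimension at most
$\nu-2$. The set $Y$ is closed and semi-algebraic, so $\cL\setminus Y$
is a connected manifold.

The compact group $Z$ acts freely on the open subset
$\cA\setminus f^{-1}(Y)$ of $\cA$. By Lemma~\ref{lem:flat}, $f$ induces
a smooth proper map
\begin{equation*}
   \bigl(\cA\setminus f^{-1}(Y)\bigr)/Z\ \longrightarrow\ \cL\setminus Y
\end{equation*}
between manifolds of dimension $\nu$. Since $\cL$ contains a line, it
contains a point with a negative coordinate. Such a point is not a list
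of squared lengths, so it lies outside $Y$ and has no preimage. The
degree modulo two is therefore zero.

By Lemma~\ref{lem:fibre}, every configuration equivalent to $p$ is full
and first-order rigid. So $f(p)$ lies outside $Y$ and is a regular
value. It has an even number of preimages, one of which is $Zp$. Any
other is an orbit of configurations that are equivalent to $p$ and, by
Lemma~\ref{lem:cong}, not congruent to it.
\end{proof}

\section{Necessary and sufficient conditions} \label{sec:main}

\subsection{The general criterion}

Deleting the coordinates in $E_k$ from $p$ leaves a configuration $p^-$,
with the same joints and bars, in the orthogonal complement of $E_k$. We
say that species $k$ has been \emph{eliminated}. The numbers $l$, $m$
and $n$ for the remaining species are unaffected, so (\ref{eq:H}) still
holds. If $p$ is generic, so is $p^-$. If $p$ is first-order rigid, so
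is $p^-$, because a motion of $p^-$ extends by zero to a motion of $p$.

There are now fewer equilibrium equations, so $S(p^-)\supset S(p)$. The
numbers $\kappa$ can therefore fall, and further species can become
tight. In dimension zero, the single configuration is globally rigid.

\begin{theorem} \label{thm:test}
Suppose that (\ref{eq:H}) holds and that $p$ is generic.
\begin{enumerate}
\item If $p$ is not first-order rigid, it is not globally rigid.
\item If $p$ is first-order rigid and species $k$ is tight, then $p$ is
globally rigid if and only if the configuration $p^-$ obtained by
eliminating $k$ is globally rigid.
\item If $p$ is first-order rigid, $d\ge1$, and no species is tight,
then $p$ is not globally rigid.
\end{enumerate}
Thus $p$ is globally rigid if and only if it is first-order rigid and
all species can be eliminated in turn, each being tight at its turn. The
order of elimination does not affect the outcome.
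\end{theorem}

\begin{proof}
For (i), the rank of $df$ is constant near $p$. The nearby
configurations equivalent to $p$ then form a manifold of larger
dimension than $Zp$, and Lemma~\ref{lem:cong} applies. Part (iii) is
Lemma~\ref{lem:degree}.

For (ii), note that $f(q)=\beta(q_k,q_k)+f(q^-)$. Suppose that $p^-$ is
globally rigid, and let $q$ be equivalent to $p$. By
Lemma~\ref{lem:tight}, we may move $q$ by an element of $Z$ so that
$q_k=p_k$. Then $f(q^-)=f(p^-)$, and Lemma~\ref{lem:cong} applied to
$p^-$ gives $q\in Zp$. Conversely, suppose that $p$ is globally rigid,
and let $q^-$ be equivalent to $p^-$. Then $(p_k,q^-)$ is equivalent to
$p$, and so lies in $Zp$. Hence $q^-$ is congruent to $p^-$.

The last two statements follow by induction on the number of species.
\end{proof}

The test takes at most $d$ rounds. Each rank that it calls for has the
same value at all generic configurations, and so we have our main
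result.

\begin{theorem} \label{thm:generic}
If (\ref{eq:H}) holds, then either every generic configuration is
globally rigid or none is.
\end{theorem}

\begin{corollary} \label{cor:free}
Let $\cG$ act freely on the joints, with $N\ge d+1$ orbits. Then global
rigidity under the symmetry $\cG$ is a generic property. For every
$d\ge2$, the bound $d+1$ cannot be replaced by $d$.
\end{corollary}

\begin{proof}
For a free action, $n_0=N-1$, and $n_k=N\dim W_k/\delta_k\ge N$ for
$k\ne0$. Always $m_k\le d$, and $m_0=d$ only if $\cG$ acts trivially on
$\R^d$. So (\ref{eq:H}) holds unless that action is trivial and $N=d+1$.
In this remaining case we have an ordinary framework whose joints are
the vertices of a simplex. It is globally rigid if all pairs are joined,
and flexible otherwise. The last statement is the first example of
Section~\ref{sec:ex}.
\end{proof}

\subsection{Conditions for point groups}

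For a point group, Theorems~\ref{thm:test} and~\ref{thm:generic} apply
whenever $\Gamma(a)$ contains every species of $\Gamma_{xyz}$, whether
or not some joints lie on symmetry elements. Table~\ref{tab:groups}
gives the number of orbits needed for this when no joint does. It
follows from the values of $n_k$ in the proof of
Corollary~\ref{cor:free}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|l|l}
$N$ & 2D & 3D\\ \hline
5 & & $\cC_1$\\
4 & $\cC_1$ & $\cC_s$, $\cC_i$\\
3 & $\cC_s$, $\cC_2$ & $\cC_n$, $\cC_{nv}$ $(n\ge2)$; $\cC_{2h}$\\
2 & $\cC_n$ $(n\ge3)$; $\cC_{2v}$ &
    $\cC_{nh}$ $(n\ge3)$;
    ${\cal S}_{2n}$, ${\cal D}_n$, ${\cal D}_{nh}$, ${\cal D}_{nd}$
    $(n\ge2)$\\
1 & $\cC_{nv}$ $(n\ge3)$ & cubic and icosahedral groups
\end{tabular}
\caption{The least number $N$ of free orbits of joints for which
(\ref{eq:H}) holds.}
\label{tab:groups}
\end{center}
\end{table}

We record three consequences, in each of which (\ref{eq:H}) is assumed
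and the configuration is generic.
\begin{enumerate}
\item If $\Gamma_{xyz}$ contains only one species, the test has one
round: a first-order rigid framework is globally rigid if and only if
$\kappa_k=m_k$. This covers $\cC_n$ and, for $n\ge3$, $\cC_{nv}$ in 2D.
In 3D it covers $\cC_1$, $\cC_i$, and the cubic and icosahedral groups.

\item With two species, two rounds may be needed. In the second example
of Section~\ref{sec:ex}, the antisymmetric species is not tight, yet the
framework is globally rigid. By Theorem~\ref{thm:test}, the symmetric
species is tight, and the antisymmetric one becomes tight once the
symmetric one has been eliminated.

\item If there is no symmetric state of self-stress, then
$\kappa_k=n_k>m_k$ for every species. So an isostatic framework is never
globally rigid, even against competitors of its own symmetry.
\end{enumerate}

\subsection{Conditions for periodic frameworks}

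Suppose that $\cG$ contains translations that span $\R^d$. Every member
of the ideal $I$ annihilates these translations, so $E'=\R^d$ and every
$m_k$ is zero. Condition (\ref{eq:H}) is then empty.

\begin{corollary}
For every crystallographic group with a fixed lattice, in every
dimension, global rigidity is a generic property of frameworks with
finitely many orbits of joints and bars.
\end{corollary}

The lattice may also be allowed to deform, with the matrices $A_g$ held
fixed. In that case let $\cP=\cV$ be the space of maps $p:J\to\R^d$ such
that $p(o)=0$ and, for each $g$, the vector $p(gi)-A_gp(i)$ is
independent of $i$. Define $U_k$ in the same way, with values in $W_k$,
and put $E'=0$. These spaces have finite dimension, because $\cG$ is
finitely generated.

Lemma~\ref{lem:cong} still holds. The differences of joints span an
invariant subspace, which is all of $\R^d$ when $p$ is full. A congruence
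from $p$ to another member of $\cP$ is then linear and commutes with
every $A_g$. All our later arguments up to Theorem~\ref{thm:generic} use
only that lemma, the decomposition (\ref{eq:V}), and the properties of
$\beta$ given in Section~\ref{sec:rule}. Hence Theorems~\ref{thm:test}
and~\ref{thm:generic} hold for deformable lattices too, with the new
values of $n_k$. For example, if $\mathbb{Z}^d$ acts freely with $N$
orbits and every $A_g$ is the identity, then $n_0=N-1+d$ and $m_0=d$, so
that $N\ge2$ is enough.

The criterion obtained here is algebraic. We have not addressed the
problem of expressing it by counts on subgraphs, which for the trivial
group includes the combinatorial characterisation of generic global
rigidity in 3D.

\section*{References}
Bochnak, J., Coste, M. and Roy, M.-F., 1998. Real Algebraic Geometry.
Springer, Berlin.\\[6pt]
Connelly, R., 2005. Generic global rigidity. Discrete \& Computational
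Geometry 33, 549--563.\\[6pt]
Connelly, R. and Back, A., 1998. Mathematics and tensegrity. American
Scientist 86, 142--151.\\[6pt]
Connelly, R., Fowler, P.W., Guest, S.D., Schulze, B. and Whiteley, W.J.,
2009. When is a symmetric pin-jointed framework isostatic? International
Journal of Solids and Structures 46, 762--773.
{\tt arXiv:0803.2325}\\[6pt]
Connelly, R. and Terrell, M., 1995. Globally rigid symmetric
tensegrities. Structural Topology 21, 59--78.\\[6pt]
Cruickshank, J., Kir\'aly, C., Schulze, B. and Tanigawa, S., 2026. On
unique realisations of graphs under symmetry constraints. Preprint,
{\tt arXiv:2611.32559}\\[6pt]
Fowler, P.W. and Guest, S.D., 2000. A symmetry extension of Maxwell's
rule for rigidity of frames. International Journal of Solids and
Structures 37, 1793--1804.\\[6pt]
Gortler, S.J., Healy, A.D. and Thurston, D.P., 2010. Characterizing
generic global rigidity. American Journal of Mathematics 132,
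897--939.\\[6pt]
Gortler, S.J. and Thurston, D.P., 2014. Generic global rigidity in
complex and pseudo-Euclidean spaces. In: Rigidity and Symmetry, Fields
Institute Communications 70, Springer, 131--154.\\[6pt]
Hendrickson, B., 1992. Conditions for unique graph realizations. SIAM
Journal on Computing 21, 65--84.\\[6pt]
Jackson, B. and Jord\'an, T., 2005. Connected rigidity matroids and
unique realizations of graphs. Journal of Combinatorial Theory, Series B
94, 1--29.\\[6pt]
Kaszanitzky, V.E., Schulze, B. and Tanigawa, S., 2021. Global rigidity
of periodic graphs under fixed-lattice representations. Journal of
Combinatorial Theory, Series B 146, 176--218.

\end{document}
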